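\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\cI}{\mathcal I}
\newcommand{\toD}{\stackrel{{\mathcal D}}{\to}}
\newcommand{\toDD}{\stackrel{{\mathcal D}[0,1]}{\longrightarrow}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Heteroscedastic time series with rough volatility]
{Change point detection in heteroscedastic time series: how rough can the volatility be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'orecki, Horv\'ath and Kokoszka proved that if the errors $e_i$ satisfy the functional central limit theorem and the function $a$ has bounded variation, then the partial sums of $a(i/N)e_i$ converge to a time changed Wiener process. We determine how far the condition on $a$ can be relaxed. If nothing more is known about the errors, bounded variation on the rationals is necessary and sufficient. If their covariances are summable, a Dini condition on the mean square oscillation of $a$ is enough. It admits all H\"older functions and all functions of finite $p$--variation. Among moduli of continuity the Dini condition is the exact threshold, even for stationary ergodic white noise with all moments. For stationary errors with no covariance assumption we give a necessary and sufficient condition, under a mild restriction on $a$. For the central limit theorem it reads $\hat a(\xi)=O(1/|\xi|)$. Under summable covariances the Cram\'er--von Mises and Anderson--Darling change point statistics keep their limits for every Riemann integrable $a$, whereas the maximally selected CUSUM statistic can diverge when $a$ is continuous.
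\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We consider observations
\[
X_i=\mu_i+u_i,\qquad u_i=a(i/N)e_i,\qquad 1\le i\le N,
\]
where the errors $e_i$ are centered and the volatility function $a$ describes how their scale evolves. The behavior of CUSUM tests under
\[
H_0:\quad \mu_1=\mu_2=\dots=\mu_N
\]
is governed by the partial sums of the $u_i$. The main theorem of G\'orecki, Horv\'ath and Kokoszka (2018, Theorem 2.1), a paper we refer to as GHK, identifies the limit of these sums from two hypotheses. The $e_i$ must satisfy the functional central limit theorem, and $a$ must have bounded variation. The first hypothesis asks very little. The second excludes the paths of diffusions and of fractional Brownian motion, which are standard models of volatility. We ask whether it is needed, and what can replace it.

Other results of this type, including those which allow a rougher $a$, rest on a model for the dependence. Peligrad and Utev (2006) treat Lipschitz weights under Hannan's projective condition. Cavaliere and Taylor (2007) allow c\`adl\`ag volatility with martingale difference innovations. Abadir et al.\ (2014) study weighted sums of linear processes. For such processes with short memory, Norvai\v sa and Ra\v ckauskas (2019) obtain a central limit theorem which is uniform over weights of bounded $q$--variation, $q<2$. Tests for the mean under heteroscedasticity are developed by Zhou (2013), Dalla et al.\ (2015) and Heinrichs and Mies (2026); see also Horv\'ath and Rice (2024). We know of no earlier result which goes beyond bounded variation without a model for the dependence or moment bounds of order above two, and of no earlier necessary condition on $a$.

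We keep the functional central limit theorem as the basic hypothesis and consider three settings. If nothing else is assumed, the theorem of GHK has a converse (Theorem \ref{t:bv}), so any extension must use more information about the errors. Under the covariance bound which GHK themselves impose for the Anderson--Darling statistic, bounded variation can be replaced with a Dini condition, and this is sharp (Theorems \ref{t:dini} and \ref{t:sharp}). Under stationarity alone, the admissible functions are described by a deterministic maximal inequality, and they include some nowhere differentiable ones (Theorem \ref{t:stat}).

Several tools come from other areas. Dyadic chaining, the Hilbert kernel as a source of large maximal sums, and doubly exponential blocks of scales belong to the theory of orthogonal series of Rademacher, Menshov and Tandori; see Kashin and Saakyan (1989). Averaged oscillations are studied by Sendov and Popov (1988). Dini conditions of a similar kind occur in the work of Aleksandrov et al.\ (2001) on integral operators with kernel $\varphi(\max\{x,y\})$. In the stationary case we combine a coboundary decomposition, in the spirit of Gordin (1969), with the transference idea of Calder\'on (1968). Coboundaries are also a classical source of counterexamples, cf.\ Voln\'y and Samek (2000).

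Section \ref{s:res} contains the assumptions, the limit theorems and their consequences for change point tests. All proofs are given in Section \ref{s:proofs}.

\section{Assumptions and limit results}\label{s:res}

Two assumptions are in force throughout.

\begin{assumption}\label{a:a}
$u_i=a(i/N)e_i$, where $a$ is bounded and Riemann integrable on $[0,1]$.
\end{assumption}

\begin{assumption}\label{a:fclt}
$Ee_i=0$ and, with some $\sigma>0$ and a Wiener process $W$,
\[
Y_N(t)=N^{-1/2}\sum_{i=1}^{\lf Nt\rf}e_i\;\toDD\;\sigma W(t).
\]
\end{assumption}

The conclusion we are interested in is
\begin{equation}\label{e:main}
U_N(t)=N^{-1/2}\sum_{i=1}^{\lf Nt\rf}u_i\;\toDD\;W(b(t)),\qquad b(t)=\sigma^2\int_0^ta^2(u)du .
\end{equation}
Theorem 2.1 of GHK states that \eqref{e:main} follows from Assumption \ref{a:fclt} if $a$ has bounded variation on $[0,1]$. Only the values of $a$ at positive rationals enter $U_N$. Apart from this, the condition cannot be weakened for any function.

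\begin{theorem}\label{t:bv}
Relation \eqref{e:main} holds for every sequence satisfying Assumption \ref{a:fclt} if and only if $a$ has bounded variation on $\mathbb Q\cap(0,1]$. Otherwise there is such a sequence for which $U_N(1)$ is not bounded in probability.
\end{theorem}

For a c\`adl\`ag function, the condition in Theorem \ref{t:bv} is ordinary bounded variation.

\subsection{Errors with summable covariances}\label{ss:cov}

We now add a second order condition.

\begin{assumption}\label{a:cov}
There is a constant $B$ such that $E(\sum_i c_ie_i)^2\le B^2\sum_i c_i^2$ for all finite sequences of real numbers $c_i$.
\end{assumption}

It holds if $\sup_i\sum_k|Ee_ie_k|<\infty$. In particular it follows from Assumption 2.4 of GHK, which requires $|Ee_ie_k|=O((1+|i-k|)^{-\kappa})$ with some $\kappa>1$. For a stationary sequence it means that the spectral density is bounded.

Let $\cI_j$ consist of the intervals $(k2^{-j},(k+1)2^{-j}]$, $0\le k<2^j$. We write $\osc(a,I)=\sup_Ia-\inf_Ia$, and $\bar a_I$ for the mean of $a$ on $I$. The roughness of $a$ at scale $2^{-j}$ is measured by
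\[
\tau_j=\Big(2^{-j}\sum_{I\in\cI_j}\osc^2(a,I)\Big)^{1/2}\qquad\text{and}\qquad
\beta_j=\sum_{I\in\cI_j}\int_I|a(u)-\bar a_I|du .
\]
We have $\beta_j\le\tau_j$, and $\tau_j$ decreases to $0$ by Assumption \ref{a:a}.

Our counterexamples meet much stronger requirements than Assumption \ref{a:cov}. We call $\{e_i\}$ a \emph{regular white noise} if the $e_i$ are uncorrelated with unit variance, Assumption \ref{a:fclt} holds with $\sigma=1$, and for every $p\ge2$
\[
E|e_{k+1}+\dots+e_l|^p\le C_p(l-k)^{p/2},\qquad 0\le k<l .
\]

\begin{theorem}\label{t:dini}
(i) If Assumptions \ref{a:a}--\ref{a:cov} are satisfied and
\begin{equation}\label{e:dini}
\sum_{j=0}^\infty\tau_j<\infty,
\end{equation}
then \eqref{e:main} holds.

(ii) If $\sum_j\beta_j=\infty$, then there are a regular white noise and integers $N_n\to\infty$ such that
\begin{equation}\label{e:div}
\sup_{0\le t\le1}|U_{N_n}(t)|\;\stackrel{P}{\to}\;\infty .
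\end{equation}
\end{theorem}

\begin{example}\label{ex:pvar}
If $a$ has finite $p$--variation for some $2\le p<\infty$, then $\tau_j=O(2^{-j/p})$, so \eqref{e:dini} holds. This covers all functions of bounded variation and all H\"older functions. It also covers almost all paths of a semimartingale, or of a fractional Brownian motion with any Hurst index. If such a process is the volatility and is independent of the errors, then \eqref{e:main} holds conditionally on $a$.
\end{example}

Condition \eqref{e:dini} is sharp, and stationarity does not move the threshold. Let $\omega$ be a continuous, nondecreasing, concave function on $[0,1]$ with $\omega(0)=0$. Let $H^\omega$ be the class of functions such that $|a(u)-a(v)|\le\omega(|u-v|)$.

\begin{theorem}\label{t:sharp}
Relation \eqref{e:main} holds for all $a\in H^\omega$ and all errors satisfying Assumptions \ref{a:fclt} and \ref{a:cov} if and only if
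\begin{equation}\label{e:omega}
\int_0^1\frac{\omega(\delta)}{\delta}\,d\delta<\infty .
\end{equation}
If the integral diverges, then \eqref{e:div} holds for some $a\in H^\omega$ with $1/2\le a\le3/2$ and some strictly stationary, ergodic, regular white noise.
\end{theorem}

Thus a modulus of continuity of order $(\log(1/\delta))^{-\gamma}$ is sufficient exactly when $\gamma>1$. For a single function, Theorem \ref{t:dini} is decisive whenever $\tau_j=O(\beta_j)$. It does not decide the case $\sum\beta_j<\infty=\sum\tau_j$, which we leave open.

\subsection{Stationary errors}\label{ss:stat}

In this section the errors are strictly stationary. We drop Assumption \ref{a:cov}, and even the variance of $e_i$ may be infinite. The following restriction lets us replace the values $a(i/N)$ with local averages.

\begin{assumption}\label{a:samp}
$\sum_{i=1}^N\osc(a,[(i-1)/N,i/N])=o(N^{1/2})$.
\end{assumption}

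It holds if $a$ has finite $p$--variation for some $p<2$. For a Lipschitz function $g$ let
\[
T_yg(t)=\int_0^ta(u)g'(y+u)du,\qquad 0\le t\le1 .
\]
We write $|A|$ for the Lebesgue measure of $A$ and $\hat f(\xi)=\int f(u)e^{-i\xi u}du$, and we set $a=0$ outside $[0,1]$.

\begin{theorem}\label{t:stat}
Let Assumptions \ref{a:a} and \ref{a:samp} be satisfied.

(i) Relation \eqref{e:main} holds for every strictly stationary sequence satisfying Assumption \ref{a:fclt} if and only if
\begin{equation}\label{e:max}
\lim_{x\to\infty}\;\sup_g\;\Big|\Big\{y\in[0,1]:\ \sup_{0\le t\le1}|T_yg(t)|>x\Big\}\Big|=0,
\end{equation}
where $g$ ranges over all Lipschitz functions from $\mathbb R$ to $[-1,1]$.

(ii) The convergence $U_N(1)\toD W(b(1))$ holds for every such sequence if and only if
\begin{equation}\label{e:four}
\sup_{\xi\in\mathbb R}|\xi\,\hat a(\xi)|<\infty .
\end{equation}
In both parts, if the condition fails, then the conclusion fails for a bounded, strictly stationary and ergodic sequence.
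\end{theorem}

Functions of bounded variation satisfy \eqref{e:max} and \eqref{e:four}, by partial integration. The next corollary gives an explicit condition which reaches further.

\begin{corollary}\label{c:lac}
Let the continuous function $a$ satisfy Assumption \ref{a:samp}. Then \eqref{e:max} holds if, with some $\gamma>1/2$ and $C$, for all dyadic intervals $I$,
\begin{equation}\label{e:loc}
\sup_{\xi\in\mathbb R}\Big|\int_Ie^{i\xi u}da(u)\Big|\le C|I|^\gamma .
\end{equation}
In particular, let $a(t)=c_0+\sum_{k\ge1}c_k\cos(2\pi2^kt)$ with $c_k=O(2^{-3k/4})$. Then \eqref{e:main} holds for every strictly stationary sequence satisfying Assumption \ref{a:fclt} if and only if $c_k=O(2^{-k})$.
\end{corollary}

\begin{example}\label{ex:weier}
The choice $c_k=2^{-k}$ gives a nowhere differentiable function (Hardy (1916)), whose variation is infinite on every interval. It is admissible for all stationary errors, but by Theorem \ref{t:bv} not for all errors. The choice $c_k=k2^{-k}$ gives a function which is H\"older of every order below $1$. It is admissible under Assumption \ref{a:cov}, but not for all stationary errors.
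\end{example}

\subsection{Change point in the mean}\label{ss:cp}

The CUSUM process and its expected limit are
\[
Z_N(t)=N^{-1/2}\Big(\sum_{i=1}^{\lf Nt\rf}X_i-\frac{\lf Nt\rf}{N}\sum_{i=1}^NX_i\Big),\qquad
\Gamma(t)=W(b(t))-tW(b(1)).
\]
Under $H_0$, relation \eqref{e:main} implies $Z_N\toDD\Gamma$. The two $L^2$ statistics of GHK need less than \eqref{e:main}, while the supremum is sensitive to the roughness of $a$.

\begin{corollary}\label{c:test}
Suppose that $H_0$ holds.

(i) Under Assumptions \ref{a:a}--\ref{a:cov}, with no further condition on $a$,
\[
\int_0^1Z_N^2(t)dt\toD\int_0^1\Gamma^2(t)dt,\qquad
\int_{1/N}^{1-1/N}\frac{Z_N^2(t)}{t(1-t)}dt\toD\int_0^1\frac{\Gamma^2(t)}{t(1-t)}dt .
\]

(ii) In the counterexamples of Theorems \ref{t:dini} and \ref{t:sharp}, $\sup_t|Z_{N_n}(t)|\stackrel{P}{\to}\infty$.
\end{corollary}

\section{Proofs of the asymptotic results}\label{s:proofs}

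The letter $C$ denotes constants which may depend on $a$, $\omega$ and $B$ only. For a sequence $r=\{r_i\}$ we put
\[
U_N[r](t)=N^{-1/2}\sum_{i\le Nt}a(i/N)r_i .
\]
The symbol $\|f\|$ without a subscript stands for either of the seminorms $\sup_{0\le t\le1}|f(t)|$ and $|f(1)|$. The limit in \eqref{e:main} has the same distribution as $\sigma\int_0^ta\,dW$. We use L\'evy's inequality: for independent symmetric random elements $\zeta_j$,
\[
P\big(\max_j\|\zeta_j\|>x\big)\le2P\Big(\Big\|\sum_j\zeta_j\Big\|>x\Big);
\]
see Ledoux and Talagrand (1991, Proposition 2.3).

\subsection{Proof of Theorem \ref{t:bv}}

The first lemma combines countably many negligible perturbations into a single sequence.

\begin{lemma}\label{l:glue1}
Let $z_1,z_2,\dots$ be symmetric random signs and let $r_n=\{r_{n,i},i\ge1\}$, $n\ge1$, be symmetric random sequences, all independent. Suppose that $R_n(k)=\sum_{i\le k}r_{n,i}$ is bounded by a constant depending only on $n$, that $\sum_n|r_{n,i}|$ is bounded by a constant depending only on $i$, and that
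\begin{equation}\label{e:negl}
P\Big(\max_{k\le l}|R_n(k)|>2^{-n}l^{1/2}\Big)\le2^{-n}\qquad\text{for all }n,l\ge1 .
\end{equation}
Then $e_i=z_i+\sum_nr_{n,i}$ satisfies Assumption \ref{a:fclt}, and
\[
P(\|U_N\|>x)\ge\tfrac12P(\|U_N[r_n]\|>x)\qquad\text{for all }n,N,x .
\]
\end{lemma}

\begin{proof}
Outside an event of probability $2^{-m}$, the terms with $n>m$ change $Y_N$ by at most $2^{-m}$. The first $m$ terms change it by $O(N^{-1/2})$. Hence Assumption \ref{a:fclt} follows from Donsker's theorem. The last claim is L\'evy's inequality for $r_n$ and $e-r_n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{t:bv}.}
Suppose that $a$ has bounded variation on $\mathbb Q\cap(0,1]$. On this set it is a difference of two bounded monotone functions, so it agrees there with a function $\tilde a$ of bounded variation on $[0,1]$. The functions $a$ and $\tilde a$ coincide at their common continuity points, hence almost everywhere. Theorem 2.1 of GHK, applied to $\tilde a$, gives \eqref{e:main}.

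Suppose now that the variation is infinite. For rational $0<v<v'\le1$, let $V(v,v')$ be the variation of $a$ on $\mathbb Q\cap[v,v']$. If $Nv$ and $Nv'$ are integers and $\alpha>0$, define
\begin{equation}\label{e:block}
R(k)=\alpha N^{1/2}\sign\big(a(k/N)-a((k+1)/N)\big),\qquad Nv\le k<Nv',
\end{equation}
and $R(k)=0$ for all other $k$. Let $r_i=R(i)-R(i-1)$. Summation by parts gives
\[
U_N[r](1)=\alpha\sum_{Nv\le k<Nv'}|a(k/N)-a((k+1)/N)|,
\]
and this tends to $\alpha V(v,v')$ along $N=q!$, $q\to\infty$.

For each $n$ we construct $N_n$ and $R_n$ such that \eqref{e:negl} holds, $R_n(k)=0$ for $k\le n$, and $|U_{N_n}[r_n](1)|>n$.

If $V(v,1)=\infty$ for some $v$, we use \eqref{e:block} with $v'=1$, $\alpha=2^{-n}v^{1/2}$ and a sufficiently large $N=N_n=q!$. Then $|R(k)|\le2^{-n}k^{1/2}$ for all $k$.

Otherwise all $V(v,v')$ are finite, and $V(v,v')\to\infty$ as $v\to0$ for every $v'$. We choose rationals $1=v_0>v_1>\dots>v_{2^n}>0$ such that
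\[
\alpha_jV(v_j,v_{j-1})>n,\qquad\text{where }\alpha_j=2^{-n}v_{j-1}^{1/2}.
\]
We fix a sufficiently large $N=N_n=q!$, draw $j$ uniformly from $\{1,\dots,2^n\}$, and use \eqref{e:block} with $v=v_j$, $v'=v_{j-1}$ and $\alpha=\alpha_j$. The event in \eqref{e:negl} can occur only if $Nv_j\le l<Nv_{j-1}$. For a given $l$ this happens for at most one $j$, so \eqref{e:negl} holds.

In both cases $R_n$ is the resulting sequence multiplied by an independent random sign. Lemma \ref{l:glue1} gives $P(|U_{N_n}(1)|>n)\ge1/2$ for all $n$. \qed

\subsection{Proofs of the results of Section \ref{ss:cov}}\mbox{}

\medskip
\noindent{\it Proof of Theorem \ref{t:dini}(i).}
The idea is to apply chaining to the weights $a(\cdot)-a(t)$, which are small on short intervals near $t$. The remaining unweighted sum is controlled by Assumption \ref{a:fclt}.

For an interval $I$ let $S(f,I)=N^{-1/2}\sum_{i/N\in I}f(i/N)e_i$. If $I$ is dyadic, let $x_I$ be its right endpoint and let $I^-$, $I^+$ be its left and right halves. Fix $J$ and let $N\ge2^J$. Let $a^J$ be equal to $a(x_I)$ on each $I\in\cI_J$, and put $U_N^J(t)=S(a^J,(0,t])$. When $2^j\le N$, an interval in $\cI_j$ contains at most $2N2^{-j}$ points $i/N$. In particular,
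\begin{equation}\label{e:l2}
\frac1N\sum_{i=1}^N(a-a^J)^2(i/N)\le2\tau_J^2 .
\end{equation}

Let $t=k/N$, $1\le k\le N$. Let $I_j(t)$ be the member of $\cI_j$ containing $t$, and let $l$ be the left endpoint of $I_J(t)$. Then
\begin{equation}\label{e:three}
\begin{split}
U_N(t)-U_N^J(t)={}&S(a-a^J,(0,l])+(a(t)-a^J(t))S(1,(l,t])\\
&+S(a-a(t),(l,t]).
\end{split}
\end{equation}

The interval $(0,l]$ is a disjoint union of at most one member of each of $\cI_1,\dots,\cI_J$. By Assumption \ref{a:cov} and \eqref{e:l2}, for every $j$,
\[
E\max_{I\in\cI_j}S^2(a-a^J,I)\le\sum_{I\in\cI_j}ES^2(a-a^J,I)\le2B^2\tau_J^2 .
\]
So the maximum over $t$ of the first term in \eqref{e:three} has $L^2$ norm at most $2^{1/2}BJ\tau_J$.

We turn to the third term. The interval $(l,t)$ is the disjoint union of the halves $I_j(t)^-$, over those $j\ge J$ for which $t\in I_j(t)^+$. The point $t$ itself contributes nothing. If $2^j\ge N$, then $t$ is the only point $i/N$ in $I_j(t)$, so only levels with $2^j<N$ matter. For $t\in I\in\cI_j$ we have
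\[
|S(a-a(t),I^-)|\le|S(a-a(x_I),I^-)|+\osc(a,I)\,|S(1,I^-)| .
\]
The right side does not depend on $t$, and its second moment is at most $8B^22^{-j}\osc^2(a,I)$. Therefore its maximum over $I\in\cI_j$ has $L^2$ norm at most $8^{1/2}B\tau_j$.

Collecting the three terms, we obtain
\begin{gather*}
\sup_t|U_N(t)-U_N^J(t)|\le2\|a\|_\infty\sup_{|t-t'|\le2^{-J}}|Y_N(t)-Y_N(t')|+\Delta,\\
(E\Delta^2)^{1/2}\le3B\Big(J\tau_J+\sum_{j\ge J}\tau_j\Big).
\end{gather*}
Since $\tau_j$ is nonincreasing and summable, $J\tau_J\to0$. By Assumption \ref{a:fclt}, the whole bound tends to $0$ in probability when first $N\to\infty$ and then $J\to\infty$. For fixed $J$, the continuous mapping theorem gives $U_N^J\toDD\sigma\int_0^ta^JdW$. By Doob's inequality, $\int_0^ta^JdW\to\int_0^ta\,dW$ in probability, uniformly in $t$. Theorem 4.2 of Billingsley (1968) now yields \eqref{e:main}. \qed

\medskip
Both white noise counterexamples are first built in continuous time. The next lemma turns them into sequences.

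\begin{lemma}\label{l:glue2}
Let $\eta_n(u)$, $u\in\mathbb R$, $n\ge1$, be independent, centered, measurable processes with locally bounded paths. Suppose that

(a) $E(\int f\eta_n)^2\le4^{-n}\int f^2$ for all bounded $f$ with compact support;

(b) $\big(E|\int_v^{v'}\eta_n|^p\big)^{1/p}\le C_p2^{-n}\min(v'-v,1)^{1/2}$ for all $v<v'$ and $p\ge2$;

(c) $\sup_{0\le t\le1}|\int_0^ta\eta_n|\stackrel{P}{\to}\infty$ as $n\to\infty$.

\noindent Then \eqref{e:div} holds for some regular white noise. If each $\eta_n$ is strictly stationary with a finite range of dependence, the noise can be chosen strictly stationary and ergodic.
\end{lemma}

\begin{proof}
Put
\[
r_{n,i}=N_n^{1/2}\int_{(i-1)/N_n}^{i/N_n}\eta_n(u)du .
\]
The step functions $a(\lceil Nu\rceil/N)$ converge to $a$ in $L^1[0,1]$. So we can choose $N_n\ge n$ such that $\sup_t|U_{N_n}[r_n](t)-\int_0^ta\eta_n|\le1$ with probability at least $1-1/n$.

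By (b), $r_i=\sum_nr_{n,i}$ converges in every $L^p$. By (a), the covariance matrix $\Sigma$ of $\{r_i\}$ is at most $\mathrm{Id}/3$. Let $\{z_i\}$ be a centered Gaussian sequence with covariance matrix $\mathrm{Id}-\Sigma$, independent of the $\eta_n$. The variables $e_i=z_i+r_i$ are uncorrelated with unit variance. Condition (b) also gives
\begin{equation}\label{e:small}
\Big(E\Big|\sum_{k<i\le l}r_i\Big|^p\Big)^{1/p}\le C_p\sum_n2^{-n}\min(l-k,N_n)^{1/2}.
\end{equation}
The right side is at most $C_p(l-k)^{1/2}$, so the $e_i$ satisfy the required moment bounds.

The right side of \eqref{e:small} is also $o((l-k)^{1/2})$ as $l-k\to\infty$. Hence the $r_i$ do not affect the finite dimensional limits of $Y_N$. For the same reason, the Gaussian sums $\sum_{i\le k}z_i$ and $\sum_{i\le l}z_i$ have covariance $\min(k,l)+o(N)$ for $k,l\le N$. Together with the fourth moment bound and Theorem 15.6 of Billingsley (1968), this proves Assumption \ref{a:fclt} with $\sigma=1$.

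Let $t_n$ be the first point at which $|U_{N_n}[r_n]|$ is maximal. By (c), $|U_{N_n}[r_n](t_n)|\to\infty$ in probability. The sequence $e-r_n$ is independent of $t_n$, and its covariance matrix is at most $\mathrm{Id}$. So $EU_{N_n}[e-r_n]^2(t_n)\le\|a\|_\infty^2$, and \eqref{e:div} follows.

In the stationary case each $r_n$ is finitely dependent, and $z$ is a stationary Gaussian sequence with a spectral density. All these sequences are mixing in the sense of ergodic theory. Therefore so are their independent product and its factor $e$.
\end{proof}

For $M\ge2$ we define the truncated Hilbert kernel
\[
\phi_M(v)=-\frac1v\,\mathbf 1\{M^{-2}\le|v|\le M^{-1}\}.
\]
It is odd and bounded by $M^2$, and its total variation is $4M^2$. Moreover,
\begin{equation}\label{e:phi}
\int_{-\infty}^0\phi_M(v)dv=\log M,\qquad
|\hat\phi_M(\xi)|\le C\min\Big(1,\frac{|\xi|}{M},\frac{M^2}{|\xi|}\Big),
\end{equation}
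since $|\hat\phi_M(\xi)|=2|\int_{M^{-2}}^{M^{-1}}v^{-1}\sin(\xi v)dv|$.

\medskip
\noindent{\it Proof of Theorem \ref{t:dini}(ii).}
Let $M_s=2^{2^s}$ and $\phi_s=\phi_{M_s}$, $s\ge1$. Let $Q_s$ be the operator which averages a function over each dyadic interval of length $M_s^{-8}$. Put
\[
d_s=Q_{s+1}a-Q_sa,\qquad \zeta_s=\sign d_s-Q_s(\sign d_s).
\]
For $2^{s+3}\le j<2^{s+4}$ we have $\beta_j\le2\|a-Q_sa\|_1\le2\sum_{r\ge s}\|d_r\|_1$. The hypothesis therefore implies
\begin{equation}\label{e:tand}
\sum_s\|d_s\|_1\log M_s=\infty .
\end{equation}
Note that $|\zeta_s|\le2$, $Q_s\zeta_s=0$ and $Q_s\zeta_s^2\le1$. Also $Q_s(f\zeta_s)=Q_s((Q_{s+1}f-Q_sf)\zeta_s)$ for $f\in L^2[0,1]$. Hence
\begin{equation}\label{e:mart}
Q_s(a\zeta_s)=Q_s|d_s|,\qquad \sum_s\|Q_s(f\zeta_s)\|_2^2\le\|f\|_2^2 .
\end{equation}

For $m\ge1$ and $x\in[0,1]$ let
\[
\psi_x(u)=\sum_{s=1}^m\zeta_s(u)\,Q_s[\phi_s(\cdot-x)](u),\qquad 0<u\le1,
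\]
and $\psi_x=0$ elsewhere. We establish three properties, with constants independent of $m$.

First, $\int f\psi_x=\sum_s\int_0^1Q_s(f\zeta_s)(u)\phi_s(u-x)du$. Since $M_{s+1}=M_s^2$, \eqref{e:phi} gives $\sum_s|\hat\phi_s(\xi)|^2\le C$. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{e:mart},
\begin{equation}\label{e:p1}
\int_0^1\Big(\int f\psi_x\Big)^2dx\le C\int f^2 .
\end{equation}

Second, the $s$th term of $\psi_x$ is bounded by $2M_s^2$ and has integral zero over each dyadic interval of length $M_s^{-8}$. Thus
\begin{equation}\label{e:p2}
\Big|\int_v^{v'}\psi_x\Big|\le\sum_s2M_s^2\min(v'-v,2M_s^{-8})\le C\min(v'-v,1)^{1/2}.
\end{equation}

Third, $\phi_s(\cdot-x)$ vanishes on the dyadic interval of length $M_s^{-8}$ which contains $x$. So \eqref{e:mart} gives
\[
F(x):=\int_0^xa\psi_x=\sum_{s=1}^m\int_0^x(Q_s|d_s|)(u)\,\phi_s(u-x)du\ge0 .
\]
For $u\le1-1/M_s$ we have $\int_u^1\phi_s(u-x)dx=\log M_s$. Consequently
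\[
L:=\int_0^1F(x)dx\ge\sum_{s=1}^m\big(\|d_s\|_1-2\|a\|_\infty/M_s\big)\log M_s ,
\]
and $L\to\infty$ as $m\to\infty$ by \eqref{e:tand}.

There is $\rho>0$ such that the set $A=\{F>\rho\}$ satisfies $\rho|A|^{1/2}\ge L/3$. Indeed, otherwise $L\le\int_0^\infty\min(1,L^2/(9\rho^2))d\rho=2L/3$. Let $x^*$ be uniform on $A$ and put
\[
\eta_n=\pm\,c\,2^{-n}|A|^{1/2}\psi_{x^*},
\]
with an independent random sign. If the constant $c$ is small, \eqref{e:p1} and \eqref{e:p2} give conditions (a) and (b) of Lemma \ref{l:glue2}. Furthermore $|\int_0^{x^*}a\eta_n|\ge c2^{-n}L/3$, which exceeds $n$ if $m=m(n)$ is large. This is condition (c). \qed

\medskip
The last construction is tailored to the position of the oscillations of $a$. A stationary noise cannot depend on that position, so each scale would contribute with a random sign. In the next proof we offer both signs, at different places, and let the supremum over $t$ choose. This produces a binary tree of pulses. Different nodes use different frequencies, which keeps the spectrum bounded. The function $a$ is designed to oscillate, near each point, at the frequencies of the correct branch.

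\medskip
\noindent{\it Proof of Theorem \ref{t:sharp}.}
If $a\in H^\omega$, then $\tau_j\le\omega(2^{-j})$, so \eqref{e:omega} implies \eqref{e:dini}. From now on we assume that the integral in \eqref{e:omega} diverges. Let $M_s=2^{10^s}$ and $\phi_s=\phi_{M_s}$.

\smallskip
\emph{Step 1: the function $a$.} A word is a finite string of letters $\pm1$. To the words $\kappa$ of length $s-1$, $s\ge1$, we assign distinct powers of two $\lambda_\kappa\in[M_s^6,M_s^7]$. For real $u$ we define words $\kappa^s(u)$ of length $s$ and numbers $w_s(u)$ recursively. The word $\kappa^0(u)$ is empty. With $\lambda=\lambda_{\kappa^{s-1}(u)}$, we put
\[
w_s(u)=\sin(2\pi\lambda u),
\]
and we obtain $\kappa^s(u)$ from $\kappa^{s-1}(u)$ by appending $+1$ if the fractional part of $\lambda u$ is less than $1/2$, and $-1$ otherwise. Thus the last letter of $\kappa^s(u)$, multiplied by $w_s(u)$, equals $|w_s(u)|$.

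We call the intervals $[k/(2M_s^7),(k+1)/(2M_s^7))$ the $s$--cells. By induction, $\kappa^s$ is constant on each $s$--cell. On each $(s-1)$--cell, $w_s$ is a sine wave which starts at zero and completes a whole number of periods. Hence $w_s$ is Lipschitz with constant $2\pi M_s^7$, and its integral over any interval is at most $M_s^{-6}$ in absolute value.

Let $\omega_s=\omega(M_s^{-7})$. With a small constant $c_0>0$, put $\alpha_s=c_0(\omega_s-\omega_{s+1})$ if $\omega_s-\omega_{s+1}\ge1/M_s$, and $\alpha_s=0$ otherwise. Define
\[
a(u)=1+\sum_{s\ge1}\alpha_sw_s(u),\qquad 0\le u\le1 .
\]
Let $|u-v|=\delta>0$. The terms with $M_s^{-7}\le\delta$ contribute at most $2c_0\omega(\delta)$ to $|a(u)-a(v)|$. Let $j$ be the largest index with $M_j^{-7}>\delta$ and $\alpha_j\ne0$, if there is one. Since $\alpha_j\ge c_0/M_j$, the remaining terms contribute at most
\[
2\pi\delta\sum_{s\le j}\alpha_sM_s^7\le C\delta\alpha_jM_j^7\le Cc_0\,\delta\,\frac{\omega(M_j^{-7})}{M_j^{-7}}\le Cc_0\,\omega(\delta),
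\]
where the last step uses concavity. So $a\in H^\omega$ and $1/2\le a\le3/2$ if $c_0$ is small. Moreover,
\[
\int_0^{M_1^{-7}}\frac{\omega(\delta)}{\delta}d\delta\le63\sum_s\omega_s\log M_s\le70\sum_s(\omega_s-\omega_{s+1})\log M_s .
\]
As $\sum_sM_s^{-1}\log M_s<\infty$, we conclude that
\begin{equation}\label{e:Lm}
L_m:=\sum_{s=1}^m\alpha_s\log M_s\to\infty\qquad(m\to\infty).
\end{equation}

\smallskip
\emph{Step 2: the pulses.} For a word $\kappa=(\kappa_1,\dots,\kappa_s)$, $s\ge1$, let $\kappa'=(\kappa_1,\dots,\kappa_{s-1})$ and
\[
y_\kappa=\sum_{j=1}^s\frac{2\kappa_j}{M_j},\qquad
\psi_\kappa(v)=\kappa_s\,\phi_s(v-y_\kappa)\cos(2\pi\lambda_{\kappa'}v).
\]
Let $\Psi$ be the sum of the $\psi_\kappa$ over all words of lengths $1,\dots,m$. It vanishes outside $[-1/100,1/100]$. Since $\lambda_{\kappa'}y_\kappa$ is an integer, $\psi_\kappa$ is odd about $y_\kappa$, and so $\int\Psi=0$.

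We use repeatedly the following consequence of partial integration. If $f$ has compact support and total variation $V$, and the integral of $h$ over every interval is at most $\eps$ in absolute value, then
\begin{equation}\label{e:parts}
\Big|\int_Ifh\Big|\le2V\eps\qquad\text{for every interval }I .
\end{equation}
For a word of length $s$ this gives
\[
\Big|\int_v^{v'}\psi_\kappa\Big|\le C\min(M_s^2(v'-v),M_s^{-4})\le CM_s^{-1}\min(v'-v,1)^{1/2}.
\]
Summing over all words, we get
\begin{equation}\label{e:Psi1}
\Big|\int_v^{v'}\Psi\Big|\le C\min(v'-v,1)^{1/2}.
\end{equation}
Next, $|\hat\psi_\kappa(\xi)|\le|\hat\phi_s(\xi-2\pi\lambda_{\kappa'})|+|\hat\phi_s(\xi+2\pi\lambda_{\kappa'})|$. For a given $\xi$, at most one power of two $\lambda$ satisfies $||\xi|-2\pi\lambda|<\lambda$, and it is used by at most two pulses. By \eqref{e:phi}, these two contribute at most $C$, and any other word of length $s$ contributes at most $CM_s^{-4}$. Hence
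\begin{equation}\label{e:Psi2}
\sup_\xi|\hat\Psi(\xi)|\le C .
\end{equation}
The constants in \eqref{e:Psi1} and \eqref{e:Psi2} do not depend on $m$.

\smallskip
\emph{Step 3: the weighted sum along the correct branch.} We call $y\in[1/4,3/4]$ good if, for every $j\ge1$, its distance from the endpoints of the $j$--cells exceeds $4/M_{j+1}$. The points which are not good have measure at most $16\sum_jM_j^{-3}<1/20$.

Let $y$ be good, let $\kappa$ be any word of length $s$, and let $v$ lie in the support of $\psi_\kappa$. We claim that
\begin{equation}\label{e:same}
\kappa^j(y+v)=\kappa^j(y),\qquad 0\le j<s .
\end{equation}
Suppose this holds for $j-1$, where $1\le j<s$, and let $\lambda=\lambda_{\kappa^{j-1}(y)}$. We have $v=\sum_{i\le j}2\kappa_i/M_i+\rho$ with $|\rho|\le4/M_{j+1}$. The sum is an integer multiple of $1/\lambda$, and $y+\rho$ lies in the same $j$--cell as $y$. Hence the $j$th letters agree as well, which proves \eqref{e:same}.

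Put $v^*=y_{\kappa^m(y)}$ and $t(y)=y+v^*$. We show that for good $y$
\begin{equation}\label{e:gain}
F(y):=\int_0^{t(y)}a(u)\Psi(u-y)du=\frac12\sum_{s=1}^m\alpha_s|w_s(y)|\log M_s+O(1),
\end{equation}
uniformly in $y$ and $m$. A word $\kappa$ of length $s$ contributes $\int_{-\infty}^{v^*}a(y+v)\psi_\kappa(v)dv$ to $F(y)$. We split $a$ into three parts.

The function $a_{<s}=1+\sum_{j<s}\alpha_jw_j$ is bounded by $3/2$ and has Lipschitz constant at most $CM_s$. So $a_{<s}(y+v)\phi_s(v-y_\kappa)$ has variation at most $CM_s^2$. By \eqref{e:parts}, with the cosine as $h$, this part contributes $O(M_s^{-4})$.

The variation of $\psi_\kappa$ is at most $CM_s^8$. By \eqref{e:parts} with $h=w_j(y+\cdot)$, the terms with $j>s$ contribute $O(M_s^8\sum_{j>s}M_j^{-6})=O(M_s^{-4})$.

It remains to consider $\alpha_sw_s$. By \eqref{e:same}, on the support of $\psi_\kappa$ we have $w_s(y+v)=\sin(2\pi\lambda(y+v))$ with $\lambda=\lambda_{\kappa^{s-1}(y)}$. If $\kappa'\ne\kappa^{s-1}(y)$, the product of this sine with $\cos(2\pi\lambda_{\kappa'}v)$ contains only frequencies of size at least $M_s^6$, and \eqref{e:parts} gives $O(M_s^{-4})$. If $\kappa'=\kappa^{s-1}(y)$, the product equals $\frac12w_s(y)+\frac12\sin(2\pi\lambda(y+2v))$, and the contribution is
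\[
\frac12\alpha_s\kappa_sw_s(y)\int_{-\infty}^{v^*-y_\kappa}\phi_s(v)dv+O(M_s^{-4}).
\]
There are two such words. For $\kappa=\kappa^s(y)$ we have $|v^*-y_\kappa|\le3/M_{s+1}<M_s^{-2}$, so the integral equals $\log M_s$, and $\kappa_sw_s(y)=|w_s(y)|$. For the other word $|v^*-y_\kappa|>1/M_s$, so the integral is zero. Since $\sum_s2^sM_s^{-4}<\infty$, \eqref{e:gain} follows.

The sum $\sum_{s\le m}\alpha_s|w_s(y)|\log M_s$ lies in $[0,L_m]$, and its mean over $[1/4,3/4]$ is $2L_m/\pi$. It is therefore at least $L_m/4$ on at least half of this interval. By \eqref{e:gain}, there is a set $A\subset[1/4,3/4]$ such that
\begin{equation}\label{e:setA}
|A|\ge1/5\qquad\text{and}\qquad F(y)\ge L_m/8-C\quad\text{for }y\in A .
\end{equation}

\smallskip
\emph{Step 4: the noise.} Let $\Pi_n$ be independent Poisson processes on $\mathbb R$ with intensity $n$, and let $\theta_n=c2^{-n}/n$ with a small constant $c$. By \eqref{e:Lm} and \eqref{e:setA}, we can choose $m=m(n)$ so that $\theta_nF\ge2n$ on $A$. With the corresponding $\Psi$, put
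\[
\eta_n(u)=\theta_n\sum_{y\in\Pi_n}\Psi(u-y).
\]
This process is centered and strictly stationary, and it has a finite range of dependence. We check the conditions of Lemma \ref{l:glue2}.

By the variance formula for Poisson sums, Plancherel's theorem and \eqref{e:Psi2},
\[
E\Big(\int f\eta_n\Big)^2=n\theta_n^2\int\Big(\int f(u)\Psi(u-y)du\Big)^2dy\le Cn\theta_n^2\int f^2 .
\]
This gives (a) if $c$ is small. Since $\int\Psi=0$, only the points of $\Pi_n$ within distance $1/100$ of $v$ or $v'$ contribute to $\int_v^{v'}\eta_n$. Their number has $L^p$ norm at most $C_pn$, so (b) follows from \eqref{e:Psi1}.

The set $A$ contains a point of $\Pi_n$ with probability at least $1-e^{-n/5}$. Each such point $y$ contributes at least $2n$ to $\int_0^{t(y)}a\eta_n$. Call it spoiled if the total contribution of the other points to this integral exceeds $n$ in absolute value. The Mecke formula (Last and Penrose (2018, Chapter 4)) states that $E\sum_{y\in\Pi_n}f(y,\Pi_n\setminus\{y\})=n\int Ef(y,\Pi_n)dy$ for $f\ge0$. By this formula and (a), the expected number of spoiled points is
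\[
n\int_AP\Big(\Big|\int_0^{t(y)}a\eta_n\Big|>n\Big)dy\le\frac{\|a\|_\infty^2}{n}.
\]
Hence $P(\sup_t|\int_0^ta\eta_n|\ge n)\to1$, which is (c). Lemma \ref{l:glue2} completes the proof. \qed

\subsection{Proofs of the results of Section \ref{ss:stat}}\mbox{}

\medskip
\noindent{\it Proof of Theorem \ref{t:stat}.}
We treat both parts together, with $\|f\|=\sup_t|f(t)|$ in part (i) and $\|f\|=|f(1)|$ in part (ii). Let
\[
\Phi(x)=\sup_g|\{y\in[0,1]:\ \|T_yg\|>x\}|,
\]
where $g$ is as in \eqref{e:max}. Only the values of $g$ on $[0,2]$ matter, so we may assume that $g$ vanishes outside $[-1,3]$. Steps 1 and 2 show that convergence for all stationary errors is equivalent to $\Phi(x)\to0$. Step 3 identifies this condition in part (ii).

\smallskip
\emph{Step 1: sufficiency.} Assume that $\Phi(x)\to0$. Let $V$ be uniform on $(0,1)$ and independent of the errors. The process $\eta(u)=N^{1/2}e_{\lceil Nu+V\rceil}$, $u\ge0$, is strictly stationary in continuous time. Assumption \ref{a:fclt}, used with sample size $4N$, shows that $N^{-1/2}\max_{i\le4N}|e_i|\to0$ in probability and that $\tilde Y_N(u)=\int_0^u\eta$ converges in distribution to $\sigma W$ in $C[0,3]$. With $o_i=\osc(a,[(i-1)/N,i/N])$, we have
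\[
\sup_{0\le t\le 1}\Big|U_N(t)-\int_0^ta\eta\Big|\le N^{-1/2}\sum_{i=2}^N(o_{i-1}+o_i)|e_i|+CN^{-1/2}\max_{i\le4N}|e_i| .
\]
This is $o_P(1)$ by Assumption \ref{a:samp}, because $E|e_i|=E|e_1|<\infty$.

For $0<\delta\le1$ let
\[
G(u)=\frac1\delta\int_0^\delta(\tilde Y_N(u)-\tilde Y_N(u+v))dv .
\]
This process is strictly stationary with locally Lipschitz paths, and
\begin{equation}\label{e:cob}
\int_0^ta\eta=T_0G(t)+\int_0^ta(u)\frac{\tilde Y_N(u+\delta)-\tilde Y_N(u)}{\delta}du .
\end{equation}
If $|G|\le\eps$ on $[0,2]$, then $G/\eps$ agrees on $[0,2]$ with one of the functions $g$ in the definition of $\Phi$. By stationarity and Fubini's theorem,
\begin{align*}
P(\|T_0G\|>\eps^{1/2})&=E\,|\{y\in[0,1]:\ \|T_yG\|>\eps^{1/2}\}|\\
&\le\Phi(\eps^{-1/2})+P\Big(\sup_{0\le u\le2}|G(u)|>\eps\Big).
\end{align*}
The last supremum is bounded by the modulus of continuity of $\tilde Y_N$ on $[0,3]$ at $\delta$. Since $\eps$ is arbitrary, $\|T_0G\|\to0$ in probability when first $N\to\infty$ and then $\delta\to0$.

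For fixed $\delta$, the last term in \eqref{e:cob} converges in distribution in $C[0,1]$ to
\[
\sigma\int_0^ta(u)\frac{W(u+\delta)-W(u)}{\delta}du=\frac\sigma\delta\int_0^\delta\Big(\int_0^{t+v}a(u-v)dW(u)\Big)dv .
\]
As $\delta\to0$, this tends to $\sigma\int_0^ta\,dW$ in probability, uniformly in $t$. Here we use Doob's inequality, the continuity of translations in $L^2$, and the continuity of the paths of $\int_0^ta\,dW$. The convergence of $U_N$, respectively of $U_N(1)$, follows from Theorem 4.2 of Billingsley (1968).

\smallskip
\emph{Step 2: necessity.} Assume that $\Phi(x)>\gamma>0$ for all $x$. Fix $n$, let $K=5\cdot2^n$, choose an integer $m\ge10K/\gamma$, and let $\eps=2^{-n}/m$. Given $0<\ell\le1/K$, we construct a symmetric stationary process $H$, with a nonrandom Lipschitz constant, such that
\begin{equation}\label{e:H}
\begin{gathered}
|H|\le\alpha:=\eps\ell^{1/2}/2,\qquad P(H\not\equiv0\text{ on }[0,\ell])\le2^{-n},\\
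P(\|T_0H\|>n)\ge\frac{\gamma}{10K}.
\end{gathered}
\end{equation}

Choose $g$ such that $\|T_yg\|>nK/\alpha$ on a subset of $[0,1]$ of measure greater than $\gamma$. The functions
\[
\chi_j(u)=\sum_{k\equiv j\ (\mathrm{mod}\ K)}\max(0,1-|u/\ell-k|),\qquad 1\le j\le K,
\]
add up to $1$. Hence for some $j$ the function $\tilde g=g\chi_j$ satisfies $\|T_y\tilde g\|>n/\alpha$ on a subset of $[0,1]$ of measure at least $\gamma/K$. Take $D\in[4,5]$, let $V$ be uniform on $[0,2D]$, and put
\[
H(u)=\alpha\sum_{k\in\mathbb Z}(-1)^k\tilde g(u+V-kD).
\]
This process is stationary and symmetric. The summands do not overlap, so $|H|\le\alpha$. The support of $\tilde g$ is covered by at most $6/(K\ell)$ intervals of length $2\ell$. So the probability that $H$ does not vanish on $[0,\ell]$ is at most $18/(KD)\le2^{-n}$. Finally, $T_0H=\alpha T_V\tilde g$ when $V\le1$. This proves \eqref{e:H}.

Let $\Lambda$ be the Lipschitz constant of $H$ and let $\ell'=\min(\ell/2,(\eps/\Lambda)^2)$. The inequality
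\[
\sup_{0\le u\le h}|H(u)-H(0)|\le\eps h^{1/2}
\]
always holds if $h\le\ell'$ or $h\ge\ell$. If $\ell'<h<\ell$, it holds with probability at least $1-2^{-n}$. We repeat the construction with $\ell'$ in place of $\ell$, and continue until we have $m$ independent processes. Their exceptional ranges of $h$ are disjoint. So their sum $G_n$ satisfies
\begin{equation}\label{e:Gn}
P\Big(\sup_{0\le u\le h}|G_n(u)-G_n(0)|>2^{-n}h^{1/2}\Big)\le2^{-n}\qquad\text{for all }h>0 .
\end{equation}
By \eqref{e:H} and the choice of $m$, at least one of the $m$ processes has $\|T_0H\|>n$ with probability at least $1/2$. L\'evy's inequality gives $P(\|T_0G_n\|>n)\ge1/4$.

Now take the $G_n$ independent and let
\[
R_n(k)=N_n^{1/2}(G_n(k/N_n)-G_n(0)).
\]
Then \eqref{e:Gn} implies \eqref{e:negl}. Since $G_n$ has a nonrandom Lipschitz constant and $a$ is Riemann integrable, we can choose $N_n\ge n$ so large that $|r_{n,i}|\le2^{-n}$ and $\|U_{N_n}[r_n]-T_0G_n\|\le1$. Lemma \ref{l:glue1} produces a strictly stationary sequence with $|e_i|\le2$ which satisfies Assumption \ref{a:fclt} and
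\[
P(\|U_{N_n}\|>n-1)\ge1/8\qquad\text{for all }n .
\]
The countably many numbers $D$ can be chosen so that their reciprocals, together with $1$, are linearly independent over $\mathbb Q$. Then $e$ is a factor of the product of a Bernoulli shift and an ergodic rotation of the infinite torus, so it is ergodic.

\smallskip
\emph{Step 3: the Fourier condition.} Let $\|f\|=|f(1)|$. The Fourier transform of $y\mapsto T_yg(1)$ is $i\xi\hat a(-\xi)\hat g(\xi)$, and $\int g^2\le4$. By Plancherel's theorem and Chebyshev's inequality, $\Phi(x)\le4x^{-2}\sup_\xi|\xi\hat a(\xi)|^2$.

Conversely, let $|\xi|\ge\pi$ and $g(u)=\sin(\xi u)$ on $[0,2]$. Then $T_yg(1)=\xi\,\mathrm{Re}(e^{i\xi y}\hat a(-\xi))$. Its absolute value is at least $|\xi\hat a(\xi)|/2$ on a subset of $[0,1]$ of measure at least $1/3$. Hence $\Phi(x)\to0$ if and only if \eqref{e:four} holds. \qed

\medskip
\noindent{\it Proof of Corollary \ref{c:lac}.}
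Let $g$ be Lipschitz, with $|g|\le1$ and support in $[-1,3]$. Integrals with respect to $da$ are Riemann--Stieltjes integrals, which exist by partial integration. We have
\[
T_yg(t)=a(t)g(y+t)-a(0)g(y)-\int_0^tg(y+u)da(u).
\]
The Fourier transform of $F_I(y)=\int_Ig(y+u)da(u)$ is $\hat g(\xi)\int_Ie^{i\xi u}da(u)$, so \eqref{e:loc} gives $\|F_I\|_2\le C|I|^\gamma$. Decomposing $(0,t]$ into dyadic intervals and using continuity in $t$, we obtain
\[
\sup_t|T_yg(t)|\le2\|a\|_\infty+\sum_{j\ge0}\Big(\sum_{I\in\cI_j}F_I^2(y)\Big)^{1/2}.
\]
The series has $L^2$ norm at most $C\sum_j2^{j(1/2-\gamma)}<\infty$, uniformly in $g$. This proves \eqref{e:max}.

The lacunary series is H\"older of order $3/4$, so it satisfies Assumption \ref{a:samp}. Since $\hat a(2\pi2^k)=c_k/2$, the condition $c_k=O(2^{-k})$ is necessary by Theorem \ref{t:stat}(ii). If it holds, termwise integration gives
\[
\Big|\int_Ie^{i\xi u}da(u)\Big|\le C\sum_{k\ge1}\min\Big(|I|,\frac1{||\xi|-2\pi2^k|}\Big)\le C|I|\log\frac{2}{|I|},
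\]
because $||\xi|-2\pi2^k|\ge2^k$ for all but at most one $k$. Thus \eqref{e:loc} holds, and Theorem \ref{t:stat}(i) applies. \qed

\subsection{Proof of the result of Section \ref{ss:cp}}\mbox{}

\medskip
\noindent{\it Proof of Corollary \ref{c:test}.}
Under $H_0$,
\begin{equation}\label{e:Z}
Z_N(t)=N^{-1/2}\sum_{i=1}^N\Big(\mathbf 1\{i\le Nt\}-\frac{\lf Nt\rf}{N}\Big)a(i/N)e_i ,
\end{equation}
and we may take $\Gamma(t)=\sigma\int_0^1(\mathbf 1\{u\le t\}-t)a(u)dW(u)$. Define $Z_N^J$ and $\Gamma^J$ in the same way, with the step function $a^J$ in place of $a$. Then $Z_N^J\toDD\Gamma^J$. By Assumption \ref{a:cov} and \eqref{e:l2}, for $N\ge2^J$,
\[
E(Z_N(t)-Z_N^J(t))^2\le2B^2\tau_J^2,\qquad E(\Gamma(t)-\Gamma^J(t))^2\le\sigma^2\tau_J^2 .
\]
Since $\tau_J\to0$, $Z_N$ converges in distribution to $\Gamma$ in $L^2[0,1]$. This proves the first limit in (i), and also the second one with both integrals restricted to $[\eps,1-\eps]$.

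By \eqref{e:Z} and Assumption \ref{a:cov}, $EZ_N^2(t)\le2B^2\|a\|_\infty^2t(1-t)$ for $t\le1-1/N$. Similarly $E\Gamma^2(t)\le\sigma^2\|a\|_\infty^2t(1-t)$. So the omitted parts of both integrals have expectation $O(\eps)$, uniformly in $N$, and (i) follows.

For (ii), we have $\sup_t|Z_N(t)|\ge\sup_t|U_N(t)|-|U_N(1)|$. For a white noise $EU_N^2(1)\le\|a\|_\infty^2$, so the claim follows from \eqref{e:div}. \qed

\begin{thebibliography}{99}

\bibitem{ADGK} Abadir, K.M., Distaso, W., Giraitis, L. and Koul, H.L. (2014). Asymptotic normality for weighted sums of linear processes. \emph{Econometric Theory} 30, 252--284.

\bibitem{AJPR} Aleksandrov, A.B., Janson, S., Peller, V.V. and Rochberg, R. (2001). An interesting class of operators with unusual Schatten--von Neumann behavior. arXiv:math/0103028.

\bibitem{Bil} Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.

\bibitem{Cal} Calder\'on, A.P. (1968). Ergodic theory and translation-invariant operators. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 59, 349--353.

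\bibitem{CT} Cavaliere, G. and Taylor, A.M.R. (2007). Testing for unit roots in time series models with non-stationary volatility. \emph{J.\ Econometrics} 140, 919--947.

\bibitem{DGP} Dalla, V., Giraitis, L. and Phillips, P.C.B. (2015). Testing mean stability of heteroskedastic time series. Cowles Foundation Discussion Paper 2006.

\bibitem{Gor} Gordin, M.I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math.\ Dokl.} 10, 1174--1176.

\bibitem{GHK} G\'orecki, T., Horv\'ath, L. and Kokoszka, P. (2018). Change point detection in heteroscedastic time series. \emph{Econometrics and Statistics} 7, 63--88. Statement numbers refer to arXiv:1612.02794.

\bibitem{Har} Hardy, G.H. (1916). Weierstrass's non-differentiable function. \emph{Trans.\ Amer.\ Math.\ Soc.} 17, 301--325.

\bibitem{HM} Heinrichs, F. and Mies, F. (2026). Self-normalised change point tests that remain pivotal under non-stationarity. arXiv:2610.39404.

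\bibitem{HR} Horv\'ath, L. and Rice, G. (2024). \emph{Change Point Analysis for Time Series}. Springer.

\bibitem{KS} Kashin, B.S. and Saakyan, A.A. (1989). \emph{Orthogonal Series}. American Mathematical Society.

\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{NR} Norvai\v sa, R. and Ra\v ckauskas, A. (2019). Uniform asymptotic normality of weighted sums of short-memory linear processes. arXiv:1909.11434.

\bibitem{PU} Peligrad, M. and Utev, S. (2006). Invariance principle for stochastic processes with short memory. arXiv:math/0612707.

\bibitem{SP} Sendov, B. and Popov, V.A. (1988). \emph{The Averaged Moduli of Smoothness}. Wiley.

\bibitem{VS} Voln\'y, D. and Samek, P. (2000). On the invariance principle and the law of iterated logarithm for stationary processes. In \emph{Mathematical Physics and Stochastic Analysis}, World Scientific, 424--438.

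\bibitem{Zhou} Zhou, Z. (2013). Heteroscedasticity and autocorrelation robust structural change detection. \emph{J.\ Amer.\ Statist.\ Assoc.} 108, 726--740.

\end{thebibliography}

\end{document}
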